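\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\disl}{disl}
\DeclareMathOperator{\err}{err}
\newcommand{\Low}{\mathit{Low}}
\newcommand{\Mid}{\mathit{Mid}}
\newcommand{\High}{\mathit{High}}
\newcommand{\sievesort}{\texttt{SieveSort}\xspace}
\newcommand{\search}{\texttt{GroupSearch}\xspace}
\newcommand{\narrow}{\texttt{Narrow}\xspace}
\newcommand{\rough}{\texttt{RoughSort}\xspace}
\newcommand{\sieve}{\texttt{Sieve}\xspace}
\newcommand{\mask}{\texttt{Mask}\xspace}

\title{Optimal Sorting with Persistent Comparison Faults\\ for Every Error Probability Below One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

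\begin{document}
\maketitle

\begin{abstract}
We want to sort $n$ elements when the comparison of each pair is independently wrong with probability at most $p$ and cannot be resampled. Geissmann, Leucci, Liu, and Penna obtained maximum dislocation $O(\log n)$ and total dislocation $O(n)$ in $O(n\log n)$ time. They need $p<\frac14$ if all error probabilities equal $p$, and $p<\frac1{11}$ if these are arbitrary. They left the full range $p<\frac12$ open.

We solve this problem for arbitrary, unknown error probabilities, and we determine the dependence on $\gamma=1-2p$, which may tend to zero with $n$. Our algorithm makes $O(\gamma^{-2}n\log n)$ comparisons. Its maximum dislocation is $O(\gamma^{-2}\log n)$ with high probability. Its total dislocation is $O(\gamma^{-2}n)$ in expectation, and with high probability whenever $\gamma^2n\ge\log^3n$. The hidden constants are absolute, and for $p\ge\frac14$ all three bounds are tight wherever they are nontrivial. The running time is $O(\gamma^{-2}n\log n)$ if all error probabilities equal $p$, and has an additional term $n\gamma^{-O(1)}$ in general. In particular, the minimax rate of noisy sorting with full observations is attained in polynomial time, with no logarithmic loss and no stochastic transitivity assumption.
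\end{abstract}

\section{Introduction}

In sorting with \emph{persistent} random comparison faults, every pair of elements has a single comparison outcome, which is wrong with probability at most $p<\frac12$, independently of the other pairs. The true order cannot be recovered exactly, so an output is judged by the \emph{dislocation} of its elements, the distance between position and rank. We call the errors \emph{uniform} if every error probability equals $p$, and we write $\gamma=1-2p$.

Braverman and Mossel~\cite{BM} showed that, for constant $p$, maximum dislocation $O(\log n)$ and total dislocation $O(n)$ can be reached with $O(n\log n)$ comparisons, but in time $n^{O(\gamma^{-4})}$. Faster algorithms followed for small $p$~\cite{KPSW,GLLP19}. The best of them is \texttt{RiffleSort}, by Geissmann, Leucci, Liu, and Penna~\cite{GLLP25}. It reaches both dislocation bounds in $O(n\log n)$ time if the error probabilities lie in an interval $[q,p]$ with $p<\frac{9q+1}{8q+11}$. For uniform errors this means $p<\frac14$, and the authors state the remaining range as an open problem.

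\begin{description}
\item[Question 1:] Does $O(n\log n)$ time suffice for every constant $p<\frac12$?
\end{description}

If nothing is known beyond the upper bound $p$, their condition becomes $p<\frac1{11}$. Unequal error probabilities are a real obstacle, because the expected number of wins of an element need no longer increase with its rank.

\begin{description}
\item[Question 2:] Can arbitrary error probabilities in $[0,p]$ be handled as well?
\end{description}

Once $p$ may approach $\frac12$, the dependence on $\gamma$ matters. Mao, Weed, and Rigollet~\cite{MWR} proved that the best possible expected total dislocation has order $\min\{n^2,\gamma^{-2}n\}$, but their optimal estimator is not efficient.

\begin{description}
\item[Question 3:] What are the optimal dislocations and the optimal number of comparisons as functions of both $n$ and $\gamma$? Does one efficient algorithm attain them?
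\end{description}

\subsection{Our contributions}

We answer the three questions with a randomized algorithm, \sievesort (Theorem~\ref{thm:main}), and matching lower bounds (Theorem~\ref{thm:lower}). Table~\ref{tab} summarizes the results. The algorithm always makes $O(\gamma^{-2}n\log n)$ comparisons, and its running time is polynomial in $n$ for every $\gamma$.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|cc|c|}
\hline
\textbf{Errors} & \textbf{Time} & \textbf{Max.\ disl.} & \textbf{Total disl.} & \textbf{Reference}\\ \hline
constant $p<\frac12$ & $n^{O(\gamma^{-4})}$ & $O_p(\log n)$ & $O_p(n)$ & \cite{BM}\\
uniform, $p<\frac14$ & $O_p(n\log n)$ & $O_p(\log n)$ & $O_p(n)$ & \cite{GLLP25}\\
arbitrary, $p<\frac1{11}$ & $O_p(n\log n)$ & $O_p(\log n)$ & $O_p(n)$ & \cite{GLLP25}\\ \hline\hline
uniform, $p<\frac12$ & $O(\gamma^{-2}n\log n)$ & $O(\gamma^{-2}\log n)$ & $O(\gamma^{-2}n)$ & Thm.~\ref{thm:main}\\
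arbitrary, $p<\frac12$ & $O(\gamma^{-2}n\log n+n\gamma^{-O(1)})$ & $O(\gamma^{-2}\log n)$ & $O(\gamma^{-2}n)$ & Thm.~\ref{thm:main}\\
uniform, $p\ge\frac14$ & $\Omega(\gamma^{-2}n\log n)$ & $\Omega(\gamma^{-2}\log n)$ & $\Omega(\gamma^{-2}n)$ & Thm.~\ref{thm:lower}, \cite{MWR}\\ \hline
\end{tabular}
\caption{Earlier and new bounds. Here $O_p$ hides a dependence on $p$. The lower bounds on dislocation are capped at $n$ and $n^2$.}
\label{tab}
\end{table}

The main new tool is a procedure called \sieve. It orders $w$ elements coarsely and sets aside a small fraction of them. Among the others, the expected fraction of badly placed elements is $e^{-\Omega(\gamma^2w)}$. It solves small semidefinite programs and then tests each element against the elements that have passed before it. A simple device supplies the independence needed throughout: one persistent comparison is split into many weaker ones, each of which stays informative after the others have been read.

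Three limitations remain. For non-uniform errors, the term $n\gamma^{-O(1)}$ makes the running time optimal only for $\gamma\ge(\log n)^{-c}$, where $c>0$ is an absolute constant; this includes every fixed $p$. For $1<\gamma^2n<\log^3n$, we prove the optimal total dislocation only in expectation. Finally, we do not derandomize the algorithm. We have made no attempt to control the absolute constants, which are very large.

\subsection{Other related work}

Mao et al.~\cite{MWR} also gave an efficient multistage algorithm. It loses a factor $\log n\log\log n$ and is analyzed for uniform errors, constant $\gamma$, and sampling with replacement. Graf, Carpentier, and Verzelen~\cite{GCV} reach the minimax rate in polynomial time up to a polylogarithmic factor, assuming strong stochastic transitivity. Both papers also treat passively subsampled comparisons, which we do not. Kunisky, Spielman, and Yu~\cite{KSY} determine the detection and recovery thresholds for uniform errors. For errors that can be resampled, see~\cite{FRPU,GX}.

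Several of our ingredients are borrowed. Inserting random batches of doubling size and repairing the order after each batch is the scheme of \texttt{RiffleSort}, and we use its search routine as a black box. Shrinking windows appear in~\cite{KPSW,GLLP25}, and placing an element so as to minimize disagreements appears in~\cite{BM,GLLP25}. Separate samples for separate stages are used in~\cite{MWR}. Recursive approximate halving goes back to Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}. Our semidefinite program uses the max-norm~\cite{SS}, and semidefinite relaxations of linear orders were used for online learning in~\cite{HKS}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model and shows how to split comparisons. Section~\ref{sec:main} presents \sievesort in terms of two subroutines, which are built in Sections~\ref{sec:search} and~\ref{sec:narrow}. The second one relies on Section~\ref{sec:rough}, which contains \sieve. Section~\ref{sec:lower} proves the lower bounds.

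\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
Let $\rank(x,S)=1+|\{y\in S:y<x\}|$. For a sequence $S$ and $x\in S$, let $\pos(x,S)$ be the position of $x$. The dislocation of $x$ is $|\pos(x,S)-\rank(x,S)|$. Its maximum over $S$ is $\disl(S)$, and its sum is the total dislocation. For a matrix $A$, we write $\|A\|$ for the spectral norm and $A(X,X')$ for the sum of the entries in rows $X$ and columns $X'$. The entrywise product is $\circ$, and $\log$ is the binary logarithm. The letters $C,c$ denote positive absolute constants that may change between occurrences. We use Hoeffding's inequality~\cite{Hoe} both for independent variables and for sampling without replacement.

\begin{lemma}\label{lem:estimates}
Sort a set $V$ by a function $\tau:V\to\mathbb R$. The result has maximum dislocation at most $2\max_x|\tau(x)-\rank(x,V)|$ and total dislocation at most $2\sum_x|\tau(x)-\rank(x,V)|$.
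\end{lemma}
\begin{proof}
By uncrossing, the monotone matching of the values $\tau(x)$ to $1,\dots,|V|$ minimizes both the largest and the total distance. So $\pos$ is at least as close to $\tau$ as $\rank$ is, in both senses. Now apply the triangle inequality.
\end{proof}

\paragraph{The error model.}
Set $Y_{xy}=1$ if $x$ is reported to be larger than $y$, set $Y_{xy}=-1$ otherwise, and let $Y_{xx}=0$. We call such a skew-symmetric matrix a \emph{$\gamma$-tournament} if the entries with $x>y$ are independent and have mean at least $\gamma$. We call $\gamma$ its \emph{advantage}. It is \emph{balanced} if these means are also at most $1.003\gamma$. Our input is a $\gamma$-tournament with known $\gamma=1-2p$. As in~\cite{GLLP25}, the order in which the elements are presented may depend on the errors. Comparisons, arithmetic operations, and uniform random draws take constant time.

\paragraph{Splitting a tournament into copies.}
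For $j\ge1$ let
\[
\alpha_j=\frac1{1000\,j(j+1)},\qquad \gamma_j=\frac{\gamma}{1001\,j(j+1)} .
\]
Each pair independently gets the label $\lfloor 1/(1000\zeta)\rfloor$, with $\zeta$ uniform in $(0,1]$. The label equals $j\ge1$ with probability $\alpha_j$. \emph{Copy $j$} is the tournament $Y^j$ that agrees with $Y$ on the pairs labelled $j$ and has independent fair signs elsewhere. Our procedures read entries of the copies but never see the labels. Labels and entries are generated on first use and kept in a lazily initialized table. Reading an entry therefore costs constant time and at most one comparison.

\begin{lemma}\label{lem:copies}
Let $x>y$ and $\theta=\E Y_{xy}$. For every finite set $I$ of indices, every $j\notin I$, and all signs $z_i$,
\begin{equation}\label{eq:copies}
\E\big[Y^j_{xy}\mid Y^i_{xy}=z_i\text{ for }i\in I\big]=\frac{\alpha_j\theta}{1+\theta\sum_{i\in I}\alpha_iz_i}.
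\end{equation}
Conditioned on any adaptively read entries of the copies, the unread entries of copy $j$ are independent and have advantage $\gamma_j$. If the errors of $Y$ are uniform, these entries are also balanced.
\end{lemma}
\begin{proof}
The conditioning event has probability $2^{-|I|}(1+\theta\sum_{i\in I}\alpha_iz_i)$. The same formula for $I\cup\{j\}$ gives~\eqref{eq:copies}. The denominator lies in $[0.999,1.001]$, which gives the bounds on the mean. Any fixed transcript of reads is an intersection of events that concern single pairs, so conditioning on it keeps the pairs independent.
\end{proof}

A copy is \emph{fresh} on a set $V$ if none of its entries within $V$ has been read. Given the past, a fresh copy $j$ is a $\gamma_j$-tournament on $V$. A subroutine that receives it may split it again.

\section{Our Sorting Algorithm}\label{sec:main}

\sievesort uses two subroutines. The first one locates a new element in an approximately sorted sequence.

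\begin{theorem}\label{thm:search}
Let $S$ be a sequence of at most $n$ elements with $\disl(S)\le D$, and let $x\notin S$. Suppose that the comparisons between $x$ and $S$ are independent and have advantage $\eta$. Then \search runs in $O(\eta^{-2}\log n)$ time. With probability $1-O(n^{-6})$ it returns $\rank(x,S)$ up to an additive error $O(D+\eta^{-2}\log n)$.
\end{theorem}

The second one improves an approximately sorted sequence.

\begin{theorem}\label{thm:narrow}
Let $S$ be a sequence of $m\le n$ elements, and let $d'<d$ be powers of two with $d'\le m$. For each \emph{scale} $h\in\{2d',4d',\dots,d\}$, let a separate fresh copy with advantage $\eta_h$ be given. Then $\narrow(S,d,d')$ makes $O(md)$ comparisons. It takes $O(md+m\sum_h\eta_h^{-C})$ time, or $O(md)$ time if the copies are known to be balanced. If $\disl(S)\le d$, its output has the following properties, where $\Phi=\sum_h he^{-c\eta_h^2h}$.
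\begin{enumerate}
\item[(i)] The maximum dislocation is at most $32d$.
\item[(ii)] The total dislocation is $O(m(d'+\Phi))$ in expectation, and $O(m(d'+\Phi)+d^2\log n)$ with probability $1-O(n^{-3})$.
\item[(iii)] If $d'\ge C\eta_h^{-2}\log(n/\eta_h)$ for all $h$, the maximum dislocation is at most $32d'$ with probability $1-O(n^{-4})$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm description}

We assume $n\ge2\gamma^{-2}$, since otherwise every order meets the desired bounds. Fix an absolute integer $a_0\ge1$ such that, for $D\ge\gamma^{-2}\log n$, the error bound of \search with copy 1 or 2 is at most $a_0D$. Let $a\ge16a_0$ be a power of two, and let $\ell=2+\log(32a)$. Then choose a sufficiently large absolute constant $C_0$. Let $D$ and $d_0$ be the least powers of two with
\[
D\ge C_0\gamma^{-2}\log n,\qquad d_0\ge\gamma^{-2}.
\]
\sievesort has four steps.
\begin{enumerate}
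\item Shuffle the input uniformly at random. Let $k$ satisfy $2^{k+1}\le n<2^{k+2}$, and cut off disjoint sets $T_0,\dots,T_k$ with $|T_i|=2^i$. Let $S_0$ consist of the element of $T_0$.
\item For $i=1,\dots,k$, locate each $x\in T_i$ in $S_{i-1}$ by \search with copy 1, and sort $T_i$ by the results to obtain $\widetilde S_i$. If $|T_i|\le D$, let $S_i=\widetilde S_i$. Otherwise let $S_i=\narrow(\widetilde S_i,aD,D/32)$, using copies $3,\dots,\ell$.
\item Locate each $x\notin T_k$ in $S_k$ by \search with copy 2. For $x\in T_k$ use $\pos(x,S_k)$ instead. Sort all $n$ elements by these values to obtain $\widetilde S$.
\item Return $\narrow(\widetilde S,aD,d_0)$, using copy $\ell+j$ at scale $2^jd_0$.
\end{enumerate}
After the shuffle, the order of the elements is independent of the errors. Unlike \texttt{RiffleSort}, we do not merge a batch with its predecessors. The sets $T_i$ are disjoint, so every call above receives unread entries, although Step 2 uses only a constant number of copies.

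\subsection{Algorithm analysis}

\begin{lemma}\label{lem:time}
\sievesort makes $O(nD)$ comparisons and takes $O(nD+n\gamma^{-O(1)})$ time. For uniform errors it takes $O(nD)$ time.
\end{lemma}
\begin{proof}
There are at most $2n$ searches, and their results can be sorted by counting. The sequences passed to \narrow have total length at most $2n$. This proves everything except the bound on the terms $m\sum_h\eta_h^{-C}$. These terms add up to $O(n\gamma^{-C})$ in Step 2. Step 4 has $O(\log\log n)$ scales and contributes
\[
O\big(n\gamma^{-C}(\log\log n)^{2C+1}\big)=O\big(n\gamma^{-2C}+n(\log\log n)^{4C+2}\big)=O(n\gamma^{-2C}+n\log n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coarse}
With probability $1-O(n^{-3})$, we have $\disl(\widetilde S)\le aD$.
\end{lemma}
\begin{proof}
For round $i$ of Step 2, put $T=T_{i-1}$ and $U=T_{i-1}\cup T_i$. For Step 3, put $T=T_k$ and let $U$ be the whole input. Given $U$, the set $T$ is a uniformly random subset of density at least $\frac14$. A run of $16a_0D$ consecutive elements of $U$, in the true order, thus contains at most $2a_0D$ elements of $T$ with probability at most $e^{-a_0D/2}\le n^{-5}$. There are $O(n)$ runs over all rounds, so we may assume that this never happens.

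Suppose that the sequence of $T$ has dislocation at most $D$ and that all searches in it succeed. If $x<y$ are then sorted in the wrong order, we have $\rank(y,T)-\rank(x,T)\le2a_0D$. Their ranks in $U$ therefore differ by less than $16a_0D$. Hence the sorted sequence has dislocation at most $aD$.

In Step 2 all advantages are $\Omega(\gamma)$, and $\gamma\ge n^{-1/2}$. For large $C_0$, Theorem~\ref{thm:narrow}(iii) applies and gives $\disl(S_i)\le D$. The lemma follows by induction and a union bound over the $O(n)$ searches and the $O(\log n)$ calls to \narrow.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n$ elements be subject to independent persistent comparison faults with arbitrary probabilities at most $p<\frac12$, and let $\gamma=1-2p$. The value $p$ may depend on $n$, and the input order may depend on the faults. \sievesort makes $O(\gamma^{-2}n\log n)$ comparisons and takes $O(\gamma^{-2}n\log n+n\gamma^{-O(1)})$ time in the worst case. The second term is absent if the errors are known to be uniform. The output has
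\begin{enumerate}
\item[(a)] maximum dislocation $O(\gamma^{-2}\log n)$ with probability $1-O(n^{-3})$;
\item[(b)] total dislocation $O(\gamma^{-2}n)$ in expectation, and also with probability $1-O(n^{-3})$ if $\gamma^2n\ge\log^3n$.
\end{enumerate}
All hidden constants are absolute.
\end{theorem}
\begin{proof}
The costs are those of Lemma~\ref{lem:time}. Part (a) follows from Lemma~\ref{lem:coarse} and Theorem~\ref{thm:narrow}(i). In Step 4, the advantage at scale $2^jd_0$ is $\gamma_{\ell+j}=\Omega(\gamma/j^2)$, so
\[
\Phi\le d_0\sum_{j\ge1}2^je^{-c2^j/j^4}=O(\gamma^{-2}).
\]
Part (b) now follows from Theorem~\ref{thm:narrow}(ii). The failure event of Lemma~\ref{lem:coarse} adds $O(1/n)$ to the expectation. The term $(aD)^2\log n=O(\gamma^{-4}\log^3n)$ is $O(\gamma^{-2}n)$ when $\gamma^2n\ge\log^3n$.
\end{proof}

\section{Noisy Binary Search}\label{sec:search}

We use the following result of Geissmann et al., specialized to error probability $\frac14$.

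\begin{theorem}[{\cite[Section 4]{GLLP25}}]\label{thm:cited}
Let $S$ be a fixed sequence of $m$ elements, let $d\ge\max\{\disl(S),\ln m\}$ be an integer, and let $x\notin S$. Suppose that the comparisons between $x$ and $S$ are persistent and independently wrong with probability at most $\frac14$. Then \texttt{NoisySearch} runs in $O(\log m)$ worst-case time and, with probability $1-O(m^{-6})$, returns $\rank(x,S)$ up to an additive error $O(d)$.
\end{theorem}

Their theorem allows every constant error probability below $\frac12$, but then the factor in front of $d$ grows. We keep that factor absolute by searching among groups of elements.

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Choose an odd $s=\Theta(\eta^{-2})$ such that the majority of $s$ independent votes with advantage $\eta$ is wrong with probability at most $\frac14$. Cut $S$ into groups of $s$ consecutive positions, and ignore an incomplete last group. Append virtual groups, always larger than $x$, until there are $n$ groups. We compare $x$ with a group by majority, in $O(s)$ time.

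Let $r=\rank(x,S)-1$. Positions up to $r-D$ hold elements smaller than $x$, and positions beyond $r+D$ hold larger ones. At most $2D/s+2$ consecutive groups lie entirely in neither range. Condition on their majority outcomes, and declare these outcomes correct.

Every group is now either smaller or larger than $x$. Order the groups of each kind by index. With respect to this order, the sequence of groups has dislocation at most $2D/s+2$, and the rank of $x$ is $r/s+O(D/s+1)$. The comparisons with $x$ are independently wrong with probability at most $\frac14$. Apply Theorem~\ref{thm:cited} with $m=n$ and $d=\lceil 2D/s+2+\ln n\rceil$. Multiply the answer by $s$ and clip it to $[1,|S|+1]$.
\end{proof}

\section{Narrow}\label{sec:narrow}

\narrow is built from the following coarse sorting routine, which is the subject of Section~\ref{sec:rough}. The routine may \emph{mark} a few elements whose positions it does not vouch for.

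\begin{theorem}\label{thm:rough}
Given a $\gamma$-tournament on $w$ elements, \rough returns a sequence of these elements and marks at most $w/50$ of them. The expected number of unmarked elements with dislocation greater than $w/50$ is at most $Cwe^{-c\gamma^2w}$. If $w\ge C\gamma^{-2}\log(2/\gamma)$, no element is marked. The running time is $O(w^2+w\gamma^{-C})$, or $O(w^2)$ if the tournament is known to be balanced.
\end{theorem}

\subsection{Algorithm description}

Identify the elements of $S$ with their ranks $1,\dots,m$, and write $[t]=\{1,\dots,t\}$. \narrow approximates the set $[t]$ for every multiple $t$ of $d'$, sharing work between nearby values of $t$.

The algorithm works on a forest. Its nodes are the pairs $(h,t)$ with $h\in\{d',2d',\dots,d\}$ and $t$ a multiple of $h$ in $[0,m)$. The roots have $h=d$ and the leaves have $h=d'$. The children of $(h,t)$ are $(h/2,t)$ and, if it exists, $(h/2,t+h/2)$. Each node has a partition of the elements into sets $\Low$, $\Mid$, and $\High$.
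\begin{enumerate}
\item At a root $(d,t)$, the set $\Mid$ consists of the elements of $S$ in positions $(t-5d,t+5d]$. The earlier elements form $\Low$ and the later ones form $\High$.
\item Process the scales in decreasing order. At an internal node $(h,t)$, run \rough on $\Mid$ with the copy of scale $h$. For $x\in\Mid$, let $\pi(x)$ be $|\Low|$ plus the position of $x$ in the result. A child $(h/2,t')$ inherits the partition with two changes. Unmarked elements with $\pi(x)\le t'-5h/2$ move to $\Low$, and unmarked elements with $\pi(x)>t'+5h/2$ move to $\High$.
\item Let $\Lambda_t$ be the set $\Low$ of the leaf $(d',t)$. Sort the elements by $\tau(x)=d'\,|\{t:x\notin\Lambda_t\}|$.
\end{enumerate}

By induction, $|\Mid|\le11h$ at every node, since a child keeps at most $5h+11h/50\le11h/2$ elements. The sets $\Mid$ of one scale thus have total size $O(m)$. We store only $\Mid$ and $|\Low|$. To compute $\tau$, whenever $x$ moves to $\High$ we credit it with the number of leaves below that node. We also credit it once for each leaf whose $\Mid$ contains it. The credit from the roots is read off from $\pos(x,S)$ in constant time. Together with Theorem~\ref{thm:rough}, this gives the costs stated in Theorem~\ref{thm:narrow}.

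\subsection{Analysis}

Assume $\disl(S)\le d$. For an internal node $v=(h_v,t_v)$, let $f(v)$ be the number of unmarked elements with dislocation greater than $h_v/4$ in the output of \rough at $v$. We first bound the dislocations deterministically.

\begin{lemma}\label{lem:narrow}
The output has maximum dislocation at most $32d$ and total dislocation at most $50md'+90\sum_vh_vf(v)$. If no element is ever marked and all $f(v)$ are zero, its maximum dislocation is at most $32d'$.
\end{lemma}
\begin{proof}
For a node $v=(h,t)$ define
\[
\err(v)=|\{x\in\Low:x>t-4h\}|+|\{x\in\High:x\le t+4h\}|.
\]
This is zero at the roots. For $x\in\Mid$, let $\pi^*(x)=|\Low|+\rank(x,\Mid)$. For every integer $z$ with $|z-t|\le4h$,
\begin{equation}\label{eq:pistar}
x>z\ \Longrightarrow\ \pi^*(x)>z-\err(v),\qquad x\le z\ \Longrightarrow\ \pi^*(x)\le z+\err(v).
\end{equation}
Indeed, in the first case $\pi^*(x)$ counts $x$ and all of $[z]\setminus\High$. In the second case it counts only elements of $[z]\cup\Low$.

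Suppose $\err(v)\le h/4$, and let $v'=(h/2,t')$ be a child of $v$. If $x>t'-2h$ moves to $\Low$, then $\pi^*(x)>t'-9h/4$ while $\pi(x)\le t'-5h/2$. So $x$ is counted by $f(v)$. The same holds for an element $x\le t'+2h$ that moves to $\High$. Every other element counted by $\err(v')$ is counted by $\err(v)$. Hence
\begin{equation}\label{eq:err}
\err(v)\le h/4\ \Longrightarrow\ \err(v')\le\err(v)+f(v).
\end{equation}

Fix a leaf $(d',t)$ and a node $v$ on the path from its root to it. The set $\Lambda_t$ contains the set $\Low$ of $v$ and avoids the set $\High$ of $v$. Each element of the symmetric difference $\Lambda_t\triangle[t]$ therefore lies in the set $\Mid$ of $v$ or is counted by $\err(v)$. Thus $|\Lambda_t\triangle[t]|\le11h_v+\err(v)$. Take the first $v$ on the path with $\err(v)>h_v/4$, or the leaf if there is none. By~\eqref{eq:err},
\[
|\Lambda_t\triangle[t]|\le12d'+45\sum_{v\text{ above the leaf}}f(v).
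\]
Exactly $\lceil x/d'\rceil$ leaves satisfy $x\notin[t]$, so
\begin{equation}\label{eq:tau}
|\tau(x)-x|\le d'\big(1+|\{t:x\in\Lambda_t\triangle[t]\}|\big).
\end{equation}
There are at most $2m/d'$ leaves, and at most $h_v/d'$ of them lie below $v$. Summing over $x$ gives $\sum_x|\tau(x)-x|\le25md'+45\sum_vh_vf(v)$. Lemma~\ref{lem:estimates} now bounds the total dislocation.

An element $x\in\Lambda_t\triangle[t]$ lies in the set $\Mid$ of the root, so $|x-t|\le7d$. Then~\eqref{eq:tau} gives $|\tau(x)-x|\le16d$, and the maximum dislocation is at most $32d$.

Finally, suppose that there are no marks and that all $f(v)$ vanish. Then all $\err(v)$ vanish, so an element $x\in\Lambda_t\triangle[t]$ lies in the set $\Mid$ of the leaf. At the parent of the leaf we have $|\pi(x)-t|\le5d'$, and hence $|\pi^*(x)-t|\le11d'/2$. By~\eqref{eq:pistar} with $z=t\pm6d'$, we get $|x-t|\le6d'$. The last claim follows as before.
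\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
Part (i) is contained in Lemma~\ref{lem:narrow}. At scale $h$ we have $|\Mid|/50<h/4$, and $f(v)=0$ unless $|\Mid|>h/4$. So only scales $h<4m$ contribute, and each of them has at most $5m/h$ nodes. Conditioned on the larger scales, Theorem~\ref{thm:rough} gives
\begin{equation}\label{eq:f}
\E f(v)\le Che^{-c\eta_h^2h}.
\end{equation}
Hence $\E\sum_vh_vf(v)=O(m\Phi)$, which proves the first half of (ii).

For the second half, fix a scale $h$ and condition on the larger ones. The nodes of scale $h$ under one root contribute at most $B=11dh$ to the sum. Split the roots into ten classes according to $t\bmod10d$. Within a class the sets $\Mid$ are disjoint, so the contributions are independent. A sum $X$ of independent variables in $[0,B]$ satisfies $\E e^{X/B}\le e^{2\E X/B}$. Thus $X\le2\E X+4B\ln n$ with probability at least $1-n^{-4}$. Summing over the classes and the $O(\log n)$ relevant scales proves (ii).

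For (iii), as long as nothing has been marked, the set $\Mid$ of a node $(h,t)$ fills exactly the positions $(t-5h,t+5h]\cap[m]$. It then has at least $\min\{m,5h\}\ge d'$ elements, so \rough marks none of them. By induction, nothing is ever marked. If the constant in (iii) is large, \eqref{eq:f} gives $\E\sum_vf(v)=O(n^{-4})$, and Lemma~\ref{lem:narrow} completes the proof.
\end{proof}

\section{RoughSort}\label{sec:rough}

This section proves Theorem~\ref{thm:rough}. Here $\gamma$ is the advantage of the tournament that a procedure receives, and copies are copies of that tournament.

\subsection{High-level ideas}

Suppose that we want to recognize a small element $x$ by comparing it with a set of $u$ elements that are almost all larger. The expected margin by which $x$ loses may be only $\gamma u$. If the set contains $\gamma u$ even smaller elements, which $x$ beats with certainty, the margin disappears. We say that these elements \emph{shield} $x$. A reference set must therefore be much cleaner than a constant-accuracy sort can make it.

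A bound on a spectral norm will ensure that $s$ misplaced elements shield only a small constant times $s$ others. We arrange the elements in layers of size $\Theta(\gamma^{-2})$, and we test each layer against the elements of earlier layers that passed their own tests. The number of misplaced elements that pass then falls by a constant factor per layer.

\subsection{Masks}

There is an absolute integer $\kappa\ge1$ with the following property. Let $W$ be a $u\times u$ matrix with centered entries in $[-2,2]$. Suppose that the entries are independent, or that $W$ is skew-symmetric and its entries below the diagonal are independent. Then
\begin{equation}\label{eq:norm}
\Pr\big(\|W\|>\kappa\sqrt u\big)\le e^{-u}.
\end{equation}
This follows from~\cite[Theorem 4.4.5]{Ver}, applied in the second case to the two triangular parts.

A \emph{$K$-mask} is a matrix $P$ with entries in $[0,1]$ of the form $P_{xy}=\langle a_x,b_y\rangle$, where all vectors have squared length at most $K$. Every $K$-mask satisfies
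\begin{equation}\label{eq:schur}
\|W\circ P\|\le K\|W\|\qquad\text{for all }W.
\end{equation}
To see this, let $a^{(k)},b^{(k)}$ collect the $k$-th coordinates of the vectors. For unit vectors $\xi,\zeta$ we have $\xi^\top(W\circ P)\zeta=\sum_k(\xi\circ a^{(k)})^\top W(\zeta\circ b^{(k)})$. By Cauchy--Schwarz, this is at most $K\|W\|$.

Given a $u\times u$ matrix $Z$ with entries in $[-1,1]$ and an integer $K\le u$, the procedure $\mask(Z,K)$ solves
\[
\text{maximize }\sum_{x,y}P_{xy}\quad\text{over $K$-masks $P$ and }N\in[0,1]^{u\times u}\text{ with }\|Z\circ P-N\|\le\kappa K\sqrt u .
\]
This is a semidefinite program in $N$ and the Gram matrix of the vectors. Its feasible region is bounded. It contains a ball of inverse-polynomial radius around the point with Gram diagonal $\frac12$ and all other variables equal to $1/(10u^2)$. The ellipsoid method~\cite{GLS} therefore finds a feasible pair $(P,N)$ within an additive $1$ of the optimum, in time polynomial in $u$.

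\begin{lemma}\label{lem:mask}
Let rows and columns be indexed by elements. Let $M$ have entries in $[-1,1]$, with $M_{xy}\ge0$ for $x>y$, and suppose $\|Z-M\|\le\kappa\sqrt u$. Then the output of $\mask(Z,K)$ satisfies:
\begin{enumerate}
\item[(i)] the residual $Q=M\circ P-N$ has $\|Q\|\le2\kappa K\sqrt u$;
\item[(ii)] $\sum P_{xy}\ge\sum P^*_{xy}-1$ for every $K$-mask $P^*$ supported on pairs with $x>y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from feasibility and~\eqref{eq:schur}. For (ii), the pair $(P^*,M\circ P^*)$ is feasible, again by~\eqref{eq:schur}.
\end{proof}

\begin{lemma}\label{lem:bisect}
Given a $\gamma$-tournament on an even number $u\ge\gamma^{-2}$ of elements, one can split them in polynomial time into a lower and an upper half. With probability at least $1-e^{-u}$, at most $Cu(\gamma^2u)^{-1/12}$ elements are put in the wrong half.
\end{lemma}
\begin{proof}
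Let $K=\lceil(\gamma^2u)^{1/6}\rceil$. Run $\mask(Y,K)$, sort by the row sums of $P$, and cut in the middle. By~\eqref{eq:norm}, we may assume that Lemma~\ref{lem:mask} applies with $M=\E Y$.

Cut the true order into $K$ intervals of size at most $2u/K$. At most $2u^2/K$ ordered pairs lie in a common interval. Let $P^*_{xy}=1$ if $x$ is in a later interval than $y$, and $P^*_{xy}=0$ otherwise. This is a $K$-mask: take for $a_x$ the basis vector of the interval of $x$, and for $b_y$ the sum of the basis vectors of the intervals after that of $y$. Hence $\sum P_{xy}\ge\binom u2-2u^2/K-1$.

For $x<y$ we have $Q_{xy}\le-\gamma P_{xy}$. So every prefix $X$ of the true order, with complement $\bar X$, satisfies $\gamma P(X,\bar X)\le-Q(X,\bar X)\le u\|Q\|$. Summing over the boundaries of the intervals gives
\[
\sum_{x\le y}P_{xy}\le\frac{2u^2}K+\frac{2\kappa K^2u^{3/2}}\gamma=O(u^2/K).
\]
The two estimates imply $\sum_{x,y}|P_{xy}-\mathbf 1[x>y]|=O(u^2/K)$. By Lemma~\ref{lem:estimates}, sorting by row sums gives total dislocation $O(u^2/K)$. If $s$ elements of the true lower half land in the upper half, their dislocations add up to at least $s^2$. The number $2s$ of misplaced elements is thus $O(u/\sqrt K)$.
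\end{proof}

\subsection{Description of Sieve}

Fix
\[
\eps=10^{-3},\qquad\delta=\eps/12000,\qquad\lambda=4^{8/\eps},
\]
and then a sufficiently large absolute constant $A$. The input of \sieve is a $\gamma$-tournament on $w=Rg$ elements, where $g\ge A\gamma^{-2}$ and $R$ is a power of two with $8/\eps\le R\le g$.

\begin{enumerate}
\item \emph{Layers.} Halve the elements recursively by Lemma~\ref{lem:bisect}, using copy $j+2$ to split the sets of size $2^jg$. This yields \emph{layers} $L_1,\dots,L_R$ of size $g$, from lowest to highest. The sets of size $2^jg$ in the recursion are the \emph{$j$-blocks}. Each consists of $2^j$ consecutive layers.

\item \emph{Masks.} For each $j\ge0$ and each $j$-block $B$ except the first, let $B^-$ be the preceding $j$-block. Run $\mask(Z,1)$, where $Z$ is the restriction of $\frac13Y^1$ to rows $B$ and columns $B^-$.

\item \emph{Upward sweep.} Process the layers in increasing order. An element $x$ \emph{survives} if it passes the following test for every $j$-block $B\ni x$ that has a predecessor. Let $(P,N)$ be the pair computed for $B$, let $u=2^jg$, and let $U$ be the set of survivors in $B^-$. The test requires
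\begin{equation}\label{eq:test}
\text{(a)}\quad P(x,B^-)\ge\frac{9u}{10}\qquad\text{and}\qquad\text{(b)}\quad\sum_{y\in U}\big(Y^2_{xy}P_{xy}-N_{xy}\big)\ge-\frac{\gamma_2u}{10}.
\end{equation}

\item \emph{Downward sweep.} Repeat Steps 2 and 3 from scratch, with the order of the layers reversed and with $Y^1,Y^2$ negated.

\item \emph{Output.} List the layers in order, and mark the elements that did not survive both sweeps. If there are more than $\eps w$ of them, mark none.
\end{enumerate}
The running time is polynomial in $w$.

\subsection{Analysis of Sieve}

The two sweeps are symmetric, and we need no independence between them. We analyze the upward one. Ranks are taken among the $w$ elements.

An element is a \emph{$j$-stray} if it was put in the wrong half of some set of size greater than $2^jg$. A \emph{stray} is a $0$-stray. Two elements in different $j$-blocks are in the correct order unless one of them is a $j$-stray. Let $n_j$ be the number of $j$-strays. By Lemma~\ref{lem:bisect}, with probability at least $1-Re^{-g}$,
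\begin{equation}\label{eq:strays}
\sum_{j\ge0}n_j\le\sum_{i\ge1}i\cdot Cw\big(\gamma_{i+2}^2\,2^ig\big)^{-1/12}=O(A^{-1/12}w)\le\delta w .
\end{equation}

Let $M$ be the conditional mean of $Y^2$ given $Y^1$ and the copies of Step 1. Then $M_{xy}\ge\gamma_2$ for $x>y$. Given only the copies of Step 1, the matrices $\frac13Y^1$ and $Y^2$ have the same mean, by~\eqref{eq:copies} and $\alpha_1=3\alpha_2$. So the entries of $\frac13Y^1-M$ on $B\times B^-$ are independent and centered. There are fewer than $2R$ blocks. By~\eqref{eq:norm}, Lemma~\ref{lem:mask} applies to all of them, with this $M$, with probability at least $1-2Re^{-g}$.

For the next two lemmas, fix Step 1 and $Y^1$ so that both of these events hold. Only $Y^2$ remains random. The sum in test (b) equals $Q(x,U)+\xi$, where
\[
\xi=\sum_{y\in U}(Y^2_{xy}-M_{xy})P_{xy}.
\]
Call $x$ \emph{$j$-noisy} if $|\xi|\ge\gamma_2u/20$ in its test for scale $j$. The entries between $x$ and earlier layers are used only in the tests of $x$. Given everything read for previously processed elements, Hoeffding's inequality thus bounds the probability that $x$ is $j$-noisy by
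\begin{equation}\label{eq:rho}
2e^{-\gamma_2^22^jg/800}\le\rho_j:=\tfrac12\lambda^{-5\cdot2^j},
\end{equation}
since $A$ is large. Moreover, for every $X\subseteq B^-$ and $s>0$, Lemma~\ref{lem:mask}(i) gives
\begin{equation}\label{eq:count}
|\{x\in B:|Q(x,X)|\ge s\}|\le\frac{\|Q\mathbf 1_X\|_2^2}{s^2}\le\frac{4\kappa^2u|X|}{s^2}.
\end{equation}

\begin{lemma}\label{lem:survive}
Let $\mathcal G$ be the event that at most $24\delta w$ elements fail to survive. Then $\Pr(\mathcal G)\ge1-e^{-R}$.
\end{lemma}
\begin{proof}
Let $B$ be a $j$-block, and let $s$ be the number of $j$-strays in $B\cup B^-$. The indicator of the pairs in $B\times B^-$ that contain no $j$-stray is a $1$-mask supported on pairs with $x>y$. By Lemma~\ref{lem:mask}(ii), $\sum(1-P_{xy})\le su+1$. So at most $10s+1$ elements of $B$ fail (a). By~\eqref{eq:strays}, at most $20\delta w+2R$ elements fail (a) for some block.

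An element that fails (b) is noisy or has $|Q(x,U)|\ge\gamma_2u/20$. By~\eqref{eq:count}, the latter holds for at most $1600\kappa^2/\gamma_2^2$ elements per block. For large $A$ we have $2R(1+1600\kappa^2/\gamma_2^2)\le\delta w$.

Each element is noisy at some scale with conditional probability at most $\sum_j\rho_j\le\delta$. By a Chernoff bound, more than $2\delta w$ elements are noisy with probability at most $e^{-\delta w/3}\le e^{-R}$.
\end{proof}

The next lemma is the core of the argument. A few layers may lose most of their elements, and tests against them may be useless. The proof shows that such layers pause the geometric decay but do not reverse it.

\begin{lemma}\label{lem:decay}
Fix a layer index $m^*$, and let $X$ be the set of elements of rank at most $(m^*-\eps R)g$. Let $U_m$ be the set of survivors in $L_m$. Then $\E\big[|X\cap U_{m^*}|\,\mathbf 1_{\mathcal G}\big]\le2^{-R}g$.
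\end{lemma}
\begin{proof}
We may assume $m^*>\eps R$, since otherwise $X$ is empty. A non-stray in $L_i$ has rank greater than $(i-1-\delta R)g$. As $1+\delta R\le\eps R/2$, no non-stray in a layer $i\ge m^*-\eps R/2$ belongs to $X$.

\emph{Thin layers.} A layer is \emph{thin} if fewer than $3g/4$ of its elements are surviving non-strays. On $\mathcal G$, at most $100\delta R$ layers are thin. Fix a set $\Theta$ of at most $100\delta R$ indices. Let $\mathcal E_m$ be the event that, for all $i<m$, layer $i$ is thin exactly if $i\in\Theta$. Put
\[
c_m=\E\big[|X\cap U_m|\,\mathbf 1_{\mathcal E_m}\big].
\]
There are at most $2^R$ choices of $\Theta$, so it suffices to prove $c_{m^*}\le4^{-R}g$.

Call a block \emph{weak} if more than a third of its layers have their index in $\Theta$, and \emph{strong} otherwise. An index is \emph{covered} if, for some $j$, it lies in a weak $j$-block or within $2^{j+1}$ layers of one. The maximal weak blocks are disjoint and have at most $3|\Theta|$ layers in total. Hence at most $15|\Theta|\le\eps R/8$ indices are covered.

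Let $\psi(m)$ be the number of uncovered indices in $[m^*-\eps R/4,\,m]$. Then $\psi(m^*)\ge\eps R/8$. By the choice of $\lambda$, it is enough to show
\begin{equation}\label{eq:induction}
c_m\le g\lambda^{-\psi(m)}\qquad\text{for all }m\le m^*.
\end{equation}
We use induction on $m$. The claim is trivial for $m<m^*-\eps R/4$, so fix a larger $m$.

\emph{One test.} Let $J\ge0$ satisfy $\eps R/16<2^J\le\eps R/8$. For $j\le J$, let $H_j$ be the predecessor of the $j$-block that contains $L_m$. It exists, and its indices lie in $(m-2^{j+1},m)$, hence above $m^*-\eps R/2$. The block $H_J$ is strong, because $|\Theta|<2^J/3$.

Condition on the processing of the layers before $L_m$, and assume that $\mathcal E_m$ holds. Consider a scale $j\le J$, with $u,U,P,Q$ as in its test. Call $x\in L_m$ \emph{$j$-shielded} if $Q(x,U\cap X)\ge\gamma_2u/4$. This property is determined by the conditioning. By~\eqref{eq:count}, the number of $j$-shielded elements is at most
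\begin{equation}\label{eq:shield}
\beta\,2^{-j}|U\cap X|,\qquad\text{where }\beta=\frac{64\kappa^2}{\gamma_2^2g}\le\frac1{2(\lambda^2+1)}
\end{equation}
for large $A$.

Suppose that $H_j$ is strong and that $x\in X\cap U_m$ is not $j$-shielded. Then $H_j$ contains at least $\frac23\cdot\frac34u=u/2$ surviving non-strays, so $|U\setminus X|\ge u/2$. By test (a), $P(x,U\setminus X)\ge0.4u$. All elements of $U\setminus X$ are larger than $x$, so $Q(x,U\setminus X)\le-0.4\gamma_2u$. It follows that $Q(x,U)\le-0.15\gamma_2u$. Since $x$ passed test (b), it is $j$-noisy.

\emph{The recursion.} Let $j_1<\dots<j_r=J$ be the scales $j\le J$ for which $H_j$ is strong. Set $j_0=-1$ and $\rho_{-1}=1$. Let $x\in X\cap U_m$, and consider the first of these scales at which $x$ is shielded. One of three cases occurs:
\begin{itemize}
\item $x$ is $j_1$-shielded;
\item $x$ is $j_k$-shielded and $j_{k-1}$-noisy for some $k\ge2$;
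\item there is no such scale, and $x$ is $J$-noisy.
\end{itemize}
We apply~\eqref{eq:rho} under the conditioning, then~\eqref{eq:shield}, and then $\mathcal E_m\subseteq\mathcal E_i$ for $i<m$. As $H_j$ has $2^j$ layers, we obtain
\begin{equation}\label{eq:recursion}
c_m\le g\rho_J+\beta\sum_{k=1}^r\rho_{j_{k-1}}\max_{L_i\subseteq H_{j_k}}c_i .
\end{equation}

Let $L_i\subseteq H_{j_k}$. We claim that $\psi(m)-\psi(i)\le2^{j_{k-1}+2}$. If $j_k=j_{k-1}+1$, this follows from $m-i<2^{j_k+1}$. Otherwise $H_j$ is weak for $j=j_k-1$. This block is either the right half of $H_{j+1}$ or immediately follows $H_{j+1}$, and $L_m$ lies in the next $j$-block. So every index in $(i,m]$ is covered, and $\psi(m)=\psi(i)$.

Finally, $\psi(m)\le\eps R/4+1\le5\cdot2^J$, so $\rho_J\le\frac12\lambda^{-\psi(m)}$. Inserting the induction hypothesis in~\eqref{eq:recursion} gives
\[
c_m\le g\lambda^{-\psi(m)}\Big(\frac12+\beta\Big(\lambda^2+\sum_{j\ge0}\rho_j\lambda^{4\cdot2^j}\Big)\Big)\le g\lambda^{-\psi(m)}\Big(\frac12+\beta(\lambda^2+1)\Big)\le g\lambda^{-\psi(m)} .
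\]
This proves~\eqref{eq:induction}.
\end{proof}

\begin{lemma}\label{lem:sieve}
\sieve marks at most $\eps w$ elements. The expected number of unmarked elements with dislocation greater than $\eps w$ is at most $3w2^{-R}$.
\end{lemma}
\begin{proof}
Consider~\eqref{eq:strays}, the norm bounds for both sweeps, and the events $\mathcal G$ of both sweeps. They all hold except with probability $5Re^{-g}+2e^{-R}\le2^{-R}$. In that case at most $48\delta w\le\eps w$ elements fail a sweep, so every unmarked element has survived both.

An element of $L_m$ has position at most $mg$. If its position exceeds its rank by more than $\eps w$, its rank is below $(m-\eps R)g$. By Lemma~\ref{lem:decay}, such survivors contribute at most $w2^{-R}$ to the expectation. The downward sweep gives the same bound in the other direction.
\end{proof}

\subsection{From Sieve to RoughSort}

We use one more observation. Suppose that we sort $w$ elements by estimates of their ranks, and call an estimate \emph{poor} if it is off by more than $8\eps w$. If $s$ estimates are poor, then
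\begin{equation}\label{eq:poor}
\text{at most $s/\eps$ elements have dislocation greater than $w/50$.}
\end{equation}
This is trivial for $s>\eps w$. Otherwise, an element whose estimate is not poor has dislocation at most $16\eps w+s\le w/50$.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
\emph{Balanced tournaments.} Sort by $\tau(x)=\frac{w+1}2+\frac1{2\gamma}\sum_yY_{xy}$, and mark nothing. The mean of $\tau(x)$ is within $2\eps w$ of the rank of $x$. By Hoeffding's inequality, $\tau(x)$ is poor with probability at most $2e^{-72\eps^2\gamma^2w}$. Now apply~\eqref{eq:poor}.

For general tournaments, let $g_0=\lceil A\gamma^{-2}\rceil$. Let $R_0$ be the power of two in $[4\log g_0,8\log g_0)$, and let $b=R_0g_0=O(\gamma^{-2}\log(2/\gamma))$. For large $A$ we have $8/\eps\le R_0\le\eps g_0$.

\emph{Case $w<16g_0/\eps$.} Here $\gamma^2w=O(1)$, so any order will do.

\emph{Case $16g_0/\eps\le w<b/\eps$.} Let $R$ be the power of two with $g_0\le w/R<2g_0$, and let $g=\lfloor w/R\rfloor$. Then $8/\eps\le R\le R_0/\eps\le g$. Run \sieve on $Rg$ of the elements. Append the others, of which there are fewer than $R\le\eps w$, and mark them. This changes every dislocation by at most $\eps w$. Since $R=\Omega(\gamma^2w)$, Lemma~\ref{lem:sieve} gives the claim. The time is polynomial in $1/\gamma$.

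\emph{Case $w\ge b/\eps$.} Draw $k=\lfloor\eps w/b\rfloor$ disjoint uniformly random samples $V_1,\dots,V_k$ of size $b$. Run \sieve on each of them with copy 1. (Enlarging the constant in $g_0$ by the absolute factor $\gamma^2/\gamma_1^2$ makes this admissible and affects nothing else.) For each element $x$ and each $i$, choose $t\in\{0,\dots,b\}$ to maximize
\[
F(t)=\sum_{y\in V_i\text{ unmarked, in position at most }t}Y^2_{xy}.
\]
Call $t/b$ the $i$-th \emph{vote} for $x$. Let $\tau(x)$ be $w$ times the median vote. Sort by $\tau$, and mark nothing. The time is $O(w^2)+kb^{O(1)}=O(w^2+w\gamma^{-C})$.

Fix $x$, and let $\varphi$ be the fraction of the $w$ elements that are smaller than $x$. Condition on the samples before $V_i$ and on their votes for $x$. At most $\eps w$ elements have been drawn, so among the others the fraction smaller than $x$ is within $\eps$ of $\varphi$. Let $r$ be the number of elements of $V_i$ smaller than $x$. Then $|r/b-\varphi|\le2\eps$, except with probability $2e^{-2\eps^2b}\le2\cdot2^{-R_0}$.

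By Lemma~\ref{lem:sieve} and Markov's inequality, all unmarked elements of $V_i$ have dislocation at most $\eps b$, except with probability $3b2^{-R_0}$. Those in positions up to $t_0=\lfloor r-\eps b\rfloor$ are then smaller than $x$, and those in positions beyond $t_1=\lfloor r+\eps b\rfloor+1$ are larger.

Let $0\le t<r-5\eps b$. At most $\eps b$ elements are marked, so $F(t_0)-F(t)$ is a sum of at least $\eps b$ independent signs of mean at least $\gamma_2$. Hence $t$ is a maximizer with probability at most $e^{-\gamma_2^2\eps b/2}\le2^{-R_0}$. The same holds for $t>r+5\eps b$, by comparison with $t_1$.

Altogether, the vote differs from $\varphi$ by more than $7\eps$ with conditional probability at most $7b2^{-R_0}$. This is at most $2^{-R_0/2}$, because $2^{R_0/2}\ge g_0^2\ge7b$. If $\tau(x)$ is poor, at least half of the votes are off in this way. That has probability at most
\[
2^k2^{-R_0k/4}\le2^{-R_0k/8}\le2^{-\eps w/(16g_0)}\le e^{-c\gamma^2w}.
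\]
An application of~\eqref{eq:poor} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The lower bounds hold already for uniform errors. Parts (a) and (b) below use the swapping argument of~\cite{GLLP25}, with a divergence bound that gives the right dependence on $\gamma$. Part (b) is due to Mao et al.~\cite{MWR}, and we include its short proof for completeness.

\begin{lemma}\label{lem:twopoint}
Let the errors be uniform with $\frac14\le p<\frac12$. Run an algorithm under two true orders of the same labelled elements, and let $\Pr$ and $\Pr'$ be the resulting distributions. Suppose that, under $\Pr$, it compares at most $\nu$ pairs in expectation on which the two orders disagree. Then every event $\mathcal E$ determined by its output satisfies
\[
\Pr(\mathcal E)+{\Pr}'(\text{not }\mathcal E)\ge\tfrac12e^{-4\gamma^2\nu}.
\]
\end{lemma}
\begin{proof}
We may assume that no comparison is repeated. The outcome for a pair on which the orders disagree has Kullback--Leibler divergence $\gamma\ln\frac{1+\gamma}{1-\gamma}\le4\gamma^2$. Other pairs have divergence zero. By the chain rule, the divergence $\mathrm{KL}$ of the two transcripts is at most $4\gamma^2\nu$. The Bretagnolle--Huber inequality~\cite{BH} bounds the left-hand side from below by $\frac12e^{-\mathrm{KL}}$.
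\end{proof}

\begin{theorem}\label{thm:lower}
Let the errors be uniform with $\frac14\le p<\frac12$, and let $n$ be sufficiently large. Every randomized algorithm has the following properties.
\begin{enumerate}
\item[(a)] On some input, its maximum dislocation is $\Omega(\min\{n,\gamma^{-2}\log n\})$ with probability at least $\frac1{4\sqrt n}$.
\item[(b)] On some input, its expected total dislocation is $\Omega(\min\{n^2,\gamma^{-2}n\})$.
\item[(c)] If on every input its maximum dislocation is below $n/5$ with probability at least $1-\frac1n$, then it makes $\Omega(\gamma^{-2}n\log n)$ comparisons in expectation.
\end{enumerate}
\end{theorem}
\begin{proof}
Swapping two elements whose ranks differ by $d$ changes the order of fewer than $2d$ pairs. By Lemma~\ref{lem:twopoint}, the probability that these two elements are output in the wrong order, averaged over the two true orders, is at least $\frac14e^{-8\gamma^2d}$.

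For (a), take $d=\min\{n-1,\lfloor\ln n/(16\gamma^2)\rfloor\}$. If the two elements are inverted, one of them has dislocation at least $d/2$.

For (b), let the true order be uniformly random. Each pair of ranks at distance at most $\gamma^{-2}$ is inverted with probability at least $e^{-8}/4$. There are $\Omega(\min\{n^2,\gamma^{-2}n\})$ such pairs, and the total dislocation is at least the number of inversions~\cite{DG}.

For (c), fix a true order, and let $\mu$ be the expected number of comparisons. Some element $x$ takes part in at most $2\mu/n$ comparisons in expectation. Obtain a second order by moving $x$ to the farther end, which changes its rank by at least $(n-1)/2$. Let $\mathcal E$ be the event that $x$ is output at distance at least $n/5$ from its original rank. The algorithm fails on $\mathcal E$ under the first order, and on the complement of $\mathcal E$ under the second. So $\frac2n\ge\frac12e^{-8\gamma^2\mu/n}$, that is, $\mu\ge n\ln(n/4)/(8\gamma^2)$.
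\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi. Sorting in $c\log n$ parallel steps. \emph{Combinatorica} 3 (1983), 1--19.
\bibitem{BM} M. Braverman and E. Mossel. Noisy sorting without resampling. \emph{SODA} 2008, 268--276.
\bibitem{BH} J. Bretagnolle and C. Huber. Estimation des densit\'es: risque minimax. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 47 (1979), 119--137.
\bibitem{DG} P. Diaconis and R. L. Graham. Spearman's footrule as a measure of disarray. \emph{J. Roy. Statist. Soc. B} 39 (1977), 262--268.
\bibitem{FRPU} U. Feige, P. Raghavan, D. Peleg, and E. Upfal. Computing with noisy information. \emph{SIAM J. Comput.} 23 (1994), 1001--1018.
\bibitem{GLLP19} B. Geissmann, S. Leucci, C.-H. Liu, and P. Penna. Optimal sorting with persistent comparison errors. \emph{ESA} 2019, 49:1--49:14.
\bibitem{GLLP25} B. Geissmann, S. Leucci, C.-H. Liu, and P. Penna. An optimal sorting algorithm for persistent random comparison faults. arXiv:2508.19785, 2025.
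\bibitem{GCV} M. Graf, A. Carpentier, and N. Verzelen. Optimal level set estimation for non-parametric tournament and crowdsourcing problems. arXiv:2408.15356, 2024.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GX} Y. Gu and Y. Xu. Optimal bounds for noisy sorting. \emph{STOC} 2023, 1502--1515.
\bibitem{HKS} E. Hazan, S. Kale, and S. Shalev-Shwartz. Near-optimal algorithms for online matrix prediction. \emph{COLT} 2012.
\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{KPSW} R. Klein, R. Penninger, C. Sohler, and D. P. Woodruff. Tolerant algorithms. \emph{ESA} 2011, 736--747.
\bibitem{KSY} D. Kunisky, D. A. Spielman, and X. Yu. Inference of rankings planted in random tournaments. arXiv:2407.16597, 2024.
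\bibitem{MWR} C. Mao, J. Weed, and P. Rigollet. Minimax rates and efficient algorithms for noisy sorting. \emph{ALT} 2018. arXiv:1710.10388.
\bibitem{SS} N. Srebro and A. Shraibman. Rank, trace-norm and max-norm. \emph{COLT} 2005.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
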